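\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\SpinC}{\operatorname{Spin}^{c}}

\title{A Milnor Fiber Inequivalent to Its Conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Iida: a compact four-manifold can carry
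two Stein structures with equal first Chern classes and strictly
contactomorphic boundaries which are neither symplectomorphic nor Weinstein
homotopic after any diffeomorphism.

Our example is the quotient of an explicit Milnor fiber in $\C^4$ by a group of
order $126$, with its complex structure and the conjugate one. The boundary is
a circle bundle, and its fiber represents an element fixed by every
automorphism of the group. Wu's formula then shows that no diffeomorphism
matches the two canonical $\SpinC$ structures. This gives both inequivalences
at once, without Floer theory, strong rigidity, or mapping class groups of
three-manifolds.
\end{abstract}

\section{Introduction}

The first invariants of a compact Stein surface are its diffeomorphism type,
its first Chern class, and its contact boundary. The relative part of
\cite[Problem~4.96]{K3} asks whether these invariants suffice.

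\begin{question}[K3 Problem 4.96, relative version]
Can two Stein fillings of one contact three-manifold be related by a
diffeomorphism matching their first Chern classes, and yet fail to be
symplectomorphic, or fail to be Weinstein homotopic?
\end{question}

Iida \cite{Iida} pointed out that mere rescaling changes the symplectomorphism
type of a compact domain. He therefore required the boundary contact forms to
correspond exactly, and proved the following theorem.

\begin{theorem}[Main theorem; Iida]\label{thm:main}
There is a compact connected smooth four-manifold $X$, with boundary $Y$, which
carries Stein structures $J_\pm$ and strictly $J_\pm$-plurisubharmonic defining
functions $\rho_\pm$ with the following properties. Put
$\lambda_\pm=d^c_{J_\pm}\rho_\pm$ and $\omega_\pm=d\lambda_\pm$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some diffeomorphism $\tau:Y\to Y$ satisfies
$\tau^*(\lambda_-|_Y)=\lambda_+|_Y$.
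\item $c_1(TX,J_+)=c_1(TX,J_-)$ in $H^2(X;\Z)$.
\item $(X,J_+)$ is a domain in a complex surface with canonical class $K$, the
class $k_X=K|_X$ has order two, and
$\s_{J_-}=\s_{J_+}+k_X\neq\s_{J_+}$.
\item There is no symplectomorphism from $(X,\omega_+)$ to $(X,\omega_-)$.
\item If $\mathcal W_\pm$ are the Weinstein structures associated with
$(J_\pm,\rho_\pm)$, there is no diffeomorphism $F:X\to X$ for which
$F^*\mathcal W_-$ is Weinstein homotopic to $\mathcal W_+$.
\end{enumerate}
\end{theorem}

In \cite{Iida}, $X$ is the complement of a neighborhood of a bicanonical curve
in a fake projective plane. Part~(iv) is proved there by extending a
hypothetical symplectomorphism to the closed surface, using theorems of
Waldhausen and Chen--Tshishiku, and then applying strong rigidity and a theorem
of Kharlamov--Kulikov. Part~(v) uses in addition the Nelson--Weiler computation
of embedded contact homology and Taubes's isomorphism with monopole Floer
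homology.

We prove Theorem~\ref{thm:main} without any of these results. Our $X$ is a
compact piece of
\[
 \bigl\{\,x^{126}+y^{126}+z^{126}=\varepsilon,\quad
 x^{252}+y^{252}+z^{252}=w^3\,\bigr\}\big/G,
 \qquad G\cong\Z/7\rtimes\Z/18,
\]
and $J_-=-J_+$. The boundary is a circle bundle with fiber $t$. Parts~(iv) and
(v) come from two observations.
\begin{enumerate}[label=(\arabic*)]
\item No automorphism of $\pi_1(X)=G$ inverts the image of $t$. Hence every
diffeomorphism of $X$ fixes the torsion class $[t]\in H_1(Y;\Z)$.
\item The two $\SpinC$ structures differ by a class which pairs nontrivially
with $[t]$. By Wu's formula, a diffeomorphism fixing $[t]$ cannot move one to
the other.
\end{enumerate}
Thus $J_+$ is not homotopic to any pullback of $J_-$, even as an almost complex
structure. Apart from textbook material, the proof uses only Gray stability and
the classical fact that the Milnor fiber of an isolated complete intersection
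surface singularity is simply connected.

\subsection*{Earlier work}

Several ideas are taken from \cite{Iida}: comparing a Stein structure whose
canonical class has order two with its conjugate, arranging a Boothby--Wang
boundary, recognizing the fiber as a generator of the center of $\pi_1(Y)$, and
rescaling a defining function to obtain~(i). We prove all that we need of them.

Dividing a Milnor fiber by a free finite group action is Wahl's quotient
construction \cite[(5.9)]{Wahl81}. The group $G$ and its action on $\C^3$ come
from the theory of spherical space forms, where it is known that no
automorphism of $G$ takes this representation to its conjugate
\cite[Theorem~5.5.6]{Wolf}. Stipsicz, Szab\'o and Wahl
\cite[Example~8.12]{SSW} used a family of groups containing $G$ to construct
rational homology disk smoothings, and Wahl \cite[Theorem~2.4]{Wahl11} showed
that conjugate representations give different smoothing components of one
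singularity. That is the closest precedent for observation~(1). Those Milnor
fibers do not have canonical class of order two, and we introduce the variable
$w$ to arrange this. Observation~(2) is a special case of the naturality of the
linking quadratic function of a $\SpinC$ three-manifold \cite{LW,DM}; we prove
it directly.

\subsection*{Organization}

After the preliminaries of Section~\ref{sec:conventions},
Section~\ref{sec:group} introduces the group and the equations, and
Section~\ref{sec:stein} defines the Stein domains. Sections~\ref{sec:boundary}
and~\ref{sec:normalization} treat the boundary.
Section~\ref{sec:inequivalence} proves observations~(1) and~(2) and deduces the
main theorem. Section~\ref{sec:further} contains remarks, including an
application of the same obstruction to Iida's original pair.

\section{Conventions and preliminaries}\label{sec:conventions}

We write $d^c_J\rho=-d\rho\circ J$. A defining function on a compact manifold
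$X$ is negative in the interior, zero on $\partial X$, and has no critical
point on $\partial X$. If $\rho$ is strictly $J$-plurisubharmonic, then
$dd^c_J\rho$ is a symplectic form compatible with $J$, and $d^c_J\rho$
restricts to a contact form on each regular level. An associated Weinstein
structure is $(d^c_J\rho',\rho')$, where $\rho'$ is a strictly
$J$-plurisubharmonic Morse function obtained by slightly perturbing $\rho$ in
the interior. Its symplectic form is again compatible with $J$. Of a Weinstein
homotopy we use only the underlying path of symplectic forms.

The $\SpinC$ structures on an oriented three- or four-manifold form a torsor
over $H^2(\,\cdot\,;\Z)$, with $c_1(\s+e)=c_1(\s)+2e$. A spin structure
$\sigma$ induces a $\SpinC$ structure $\s_\sigma$ with $c_1=0$, and
$\s_{\sigma+\nu}=\s_\sigma+\beta\nu$, where
$\beta:H^1(\,\cdot\,;\Z/2)\to H^2(\,\cdot\,;\Z)$ is the Bockstein. An almost
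complex structure $J$ on a four-manifold $X$ induces a $\SpinC$ structure
$\s_J$, which depends only on the homotopy class of $J$. The structures $\pm J$
give the same orientation, and
\begin{equation}\label{eq:conjugate}
 \s_{-J}=\s_J-c_1(TX,J).
\end{equation}
Indeed, $\s_J$ is defined by the unique lift $U(2)\to\SpinC(4)$ of
$U(2)\subset SO(4)$ whose determinant character is $\det$. For $-J$ the
structure group is the same and the determinant character is $\det^{-1}$, so
the lift is multiplied by the central character $\det^{-1}$.

Torsion classes $e\in H^2(Y;\Z)$ and $m\in H_1(Y;\Z)$ have a natural bilinear
pairing $\langle e,m\rangle\in\Q/\Z$. To define it, write $e$ as the Bockstein
of a class in $H^1(Y;\Q/\Z)$ and evaluate that class on $m$. The choice does
not matter, because rational classes vanish on $m$. In particular,
\begin{equation}\label{eq:pairing}
 \langle\beta\nu,m\rangle=\tfrac12\nu(m)
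 \qquad\text{for }\nu\in H^1(Y;\Z/2).
\end{equation}

Finally, we quote the following from \cite{Hamm}; see also
\cite[Chapter~5]{Looijenga}.

\begin{theorem}[Hamm, specialized form]\label{thm:hamm}
Let $\Phi:(\C^4,0)\to(\C^2,0)$ be a polynomial map which is a submersion at
every point of $\Phi^{-1}(0)\setminus\{0\}$. For every sufficiently small
closed ball $B$ about $0$, and every regular value $\mu$ sufficiently close to
$0$ (depending on $B$), the fiber $\Phi^{-1}(\mu)\cap B$ is homotopy equivalent
to a bouquet of two-spheres. In particular it is connected and simply
connected.
\end{theorem}

\section{A metacyclic group and an invariant complete intersection}
\label{sec:group}

Put $\zeta=e^{2\pi\sqrt{-1}/7}$ and $\eta=e^{2\pi\sqrt{-1}/6}$. Let
$G\subset U(4)$ be generated by
\[
 a(x,y,z,w)=(\zeta x,\zeta^2y,\zeta^4z,w),
 \qquad
 b(x,y,z,w)=(y,z,\eta x,\eta^2w).
\]
These have orders $7$ and $18$ and satisfy $bab^{-1}=a^2$, so
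$G=\langle a\rangle\rtimes\langle b\rangle$. The element
\[
 c=b^3=\operatorname{diag}(\eta,\eta,\eta,1)
\]
is central of order six, and $G/\langle c\rangle$ is nonabelian of order $21$.
We have
\begin{equation}\label{eq:det}
 \det a=1,\qquad \det b=\det c=-1.
\end{equation}
If $3\nmid j$, then $1+2^j+4^j\equiv0\pmod 7$, and hence
\begin{equation}\label{eq:cube}
 (a^ib^j)^3=c^j\qquad(3\nmid j).
\end{equation}

\begin{lemma}[Rigidity of the central element]\label{lem:aut}
Every automorphism $\varphi$ of $G$ fixes $c$.
\end{lemma}

\begin{proof}
The Sylow subgroup $\langle a\rangle$ is normal, so $\varphi(a)$ generates it.
Write $\varphi(b)=a^ib^j$. Conjugation by this element squares $\varphi(a)$, so
$2^j\equiv2\pmod7$, that is, $j\equiv1\pmod3$. Also $j$ is odd, since
$\varphi(b)$ generates $G/\langle a\rangle\cong\Z/18$. Thus $j\equiv1\pmod6$,
and \eqref{eq:cube} gives $\varphi(c)=c^j=c$.
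\end{proof}

Consider the $G$-invariant polynomials
\[
 f=x^{126}+y^{126}+z^{126},
 \qquad
 g=x^{252}+y^{252}+z^{252}-w^3.
\]
Write points of $\C^4$ as $p=(v,w)$ with $v=(x,y,z)$, and let $u\in\C^*$ act by
\[
 u\cdot(v,w)=(uv,u^{84}w).
\]
This action commutes with $G$, multiplies $f$ and $g$ by $u^{126}$ and
$u^{252}$, and satisfies $\eta\cdot p=cp$. Let $Z=\{g=0\}\setminus\{0\}$. Note
that $v\neq0$ at every point of $Z$.

\begin{lemma}[Freeness]\label{lem:free}
The group $G$ acts freely on $Z$. Moreover, if $p\in Z$ satisfies $f(p)=0$ and
$u\cdot p\in Gp$, then $u\in\langle\eta\rangle$.
\end{lemma}

\begin{proof}
Suppose that $\gamma p=u\cdot p$ with $p\in Z$ and $\gamma=a^ib^j$, so that
$\gamma v=uv$. If $\gamma=c^k$, then $u=\eta^k$. Both assertions therefore
follow once we show that $\gamma\notin\langle c\rangle$ forces $u\neq1$ and
$f(p)\neq0$.

If $3\nmid j$, then $u^3=\eta^j\neq1$ by \eqref{eq:cube}, and so $u^{126}=1$.
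Since $\gamma$ permutes $x^{126},y^{126},z^{126}$ by a three-cycle, these
numbers are equal, and $f(p)=3x^{126}\neq0$. If $j=3k$ and $7\nmid i$, then
$\gamma$ is diagonal on $\C^3$. Its eigenvalues
$\zeta^i\eta^k,\zeta^{2i}\eta^k,\zeta^{4i}\eta^k$ are distinct and different
from $1$. Hence $u\neq1$ and $v$ lies on a coordinate axis, so $f(p)\neq0$.
\end{proof}

\begin{lemma}[Smoothness]\label{lem:smooth}
The differentials $df$ and $dg$ are independent at every $p\in Z$.
\end{lemma}

\begin{proof}
Both are nonzero, since $v\neq0$. If $f(p)\neq0$, then $dg$ vanishes along the
$\C^*$-orbit of $p$ and $df$ does not. If $w\neq0$, then
$\partial_wf=0\neq\partial_wg$. If $f(p)=w=0$, the first two power sums of
$x^{126},y^{126},z^{126}$ vanish. These numbers are then the three distinct
cube roots of a nonzero number, so
\[
 \frac{\partial(f,g)}{\partial(x,y)}
 =126\cdot252\,(xy)^{125}\,(y^{126}-x^{126})\neq0.\qedhere
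\]
\end{proof}

\section{The Milnor fiber and its conjugate}\label{sec:stein}

Let $V_s=\{f=s,\ g=0\}$. By Lemma~\ref{lem:smooth}, Theorem~\ref{thm:hamm}
applies to $\Phi=(f,g)$, and $(s,0)$ is a regular value for $s\neq0$. Fix a
ball $B=\{|p|\leq r\}$ as in that theorem. The surface $V_0\setminus\{0\}$ is
transverse to $\partial B$, because it is invariant under
$\R_{>0}\subset\C^*$ and $|p|^2$ has positive derivative along the orbits.
Choose $\varepsilon>0$ so small that $V_s$ is transverse to $\partial B$ for
$0\leq s\leq\varepsilon$ and that the theorem applies to
$V_\varepsilon\cap B$.

By Lemma~\ref{lem:free}, $S=V_\varepsilon/G$ is a smooth complex surface. Let
$J$ be its complex structure and $K$ its canonical class, and define
\[
 X=(V_\varepsilon\cap B)/G,\qquad Y=\partial X,\qquad
 J_\pm=\pm J|_X,\qquad \rho=|p|^2-r^2,\qquad \alpha=d^c_J\rho|_Y .
\]
The defining function $\rho$ is strictly plurisubharmonic for both $J_+$ and
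$J_-$, so both are Stein structures. The corresponding boundary forms are
$\alpha$ and $-\alpha$.

Since $V_\varepsilon\cap B$ is connected and simply connected, $X$ is connected
and $\pi_1(X)=G$. A strictly plurisubharmonic Morse function on a complex
surface has critical points of index at most two, so $X$ is built from a collar
of $Y$ by adding handles of index at least two. Hence $Y$ is connected and
$\pi_1(Y)\to G$ is onto.

\begin{proposition}[The canonical class]\label{prop:canonical}
Let $\delta\in H^1(X;\Z/2)$ be the homomorphism $\det:G\to\{\pm1\}\cong\Z/2$,
and put $k_X=K|_X$. Then $k_X=\beta\delta$. Consequently
\[
 2k_X=0,\qquad c_1(TX,J_+)=c_1(TX,J_-),\qquad \s_{J_-}=\s_{J_+}+k_X .
\]
\end{proposition}

\begin{proof}
The exact sequence of complex vector bundles
\[
 0\longrightarrow TV_\varepsilon\longrightarrow V_\varepsilon\times\C^4
 \xrightarrow{(df,dg)}V_\varepsilon\times\C^2\longrightarrow0
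\]
is $G$-equivariant, with $G$ acting trivially on $\C^2$. Therefore
$\Lambda^2_\C TX$ is the flat line bundle with holonomy $\det$. By
\eqref{eq:det} this holonomy takes values in $\{\pm1\}$, so the first Chern
class is $\beta\delta=-\beta\delta$. The remaining statements follow from
$c_1(TX,J_\pm)=\mp k_X$ and \eqref{eq:conjugate}.
\end{proof}

\section{The boundary as a prequantization bundle}\label{sec:boundary}

\begin{proposition}[Boundary model]\label{prop:model}
There is a principal circle bundle structure $\pi:Y\to\Sigma$ over a closed
oriented surface, with a connection form $\theta$, such that $\theta$ is
$\alpha$ times a positive function and $d\theta=\pi^*\Omega$ for a positive
area form $\Omega$. The oriented fiber $t\in\pi_1(Y)$ maps to $c\in G$.
\end{proposition}

\begin{proof}
The manifolds $Y_s=(V_s\cap\partial B)/G$, $0\leq s\leq\varepsilon$, form a
smooth bundle over an interval. Each carries a $G$-covering and the contact
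form $\alpha_s$ induced by $d^c|p|^2$. Trivializing this bundle and applying
Gray stability \cite{Gray} identifies $Y=Y_\varepsilon$ with $Y_0$, respecting
the cooriented contact structures and the $G$-coverings. We may thus work on
$Y_0$.

The unit circle in $\C^*$ acts on $Y_0$, and by Lemma~\ref{lem:free} every
stabilizer equals $\langle\eta\rangle$. Hence $S^1/\langle\eta\rangle$ acts
freely. Let $\Sigma$ be the quotient and $T$ the generating vector field. A
fiber lifts to a path from $p$ to $\eta\cdot p=cp$, so $t$ maps to $c$.

The action is unitary and therefore preserves $\alpha_0$. The field $-JT$
points outward along the $\R_{>0}$-orbits, so $\alpha_0(T)>0$. Then
$\theta=\alpha_0/\alpha_0(T)$ is invariant and satisfies $\theta(T)=1$, so it
is a connection form. Its curvature $\Omega$ vanishes nowhere because $\theta$
is contact, and we orient $\Sigma$ by $\Omega$.
\end{proof}

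\begin{corollary}[The fiber class]\label{cor:fiber}
The center of $\pi_1(Y)$ is infinite cyclic and generated by $t$. The class
$[t]\in H_1(Y;\Z)$ is torsion, and
\begin{equation}\label{eq:half}
 \langle k_X|_Y,[t]\rangle=\tfrac12 .
\end{equation}
In particular $k_X$ has order exactly two.
\end{corollary}

\begin{proof}
The group $\pi_1(\Sigma)=\pi_1(Y)/\langle t\rangle$ maps onto the nonabelian
group $G/\langle c\rangle$, so $\Sigma$ has genus at least two. Thus
$\pi_2(\Sigma)=0$ and $\pi_1(\Sigma)$ has trivial center. As $t$ is central,
the first claim follows from the homotopy sequence of the bundle. The Euler
number annihilates $[t]$, and it is nonzero because $\int_\Sigma\Omega>0$.
Finally, \eqref{eq:half} follows from $k_X=\beta\delta$, \eqref{eq:pairing},
and $\det c=-1$.
\end{proof}

\begin{proposition}[Reversing the coorientation]\label{prop:tau}
There are a diffeomorphism $\tau:Y\to Y$ and a smooth function $q>0$ such that
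$\tau^*(-\alpha)=q\alpha$.
\end{proposition}

\begin{proof}
Let $\phi$ be an orientation-reversing diffeomorphism of $\Sigma$. Pulling back
by $\phi$ and reversing the circle action both negate the Euler class, which
classifies principal circle bundles. Hence $\phi$ is covered by a
diffeomorphism $\widehat\phi$ of $Y$ with $\widehat\phi_*T=-T$. The form
$\theta'=-\widehat\phi^{\,*}\theta$ is a connection form with positive
curvature $-\phi^*\Omega$. Every convex combination of $\theta$ and $\theta'$
is a connection form with positive curvature, and so is contact. Gray stability
gives a diffeomorphism $\psi$ for which $\psi^*\theta'$ is a positive function
times $\theta$. Take $\tau=\widehat\phi\circ\psi$.
\end{proof}

\section{Strict normalization}\label{sec:normalization}

\begin{lemma}[Prescribing the boundary form]\label{lem:rescale}
For every smooth $q:Y\to\R_{>0}$ there is a strictly $J$-plurisubharmonic
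defining function $\widetilde\rho$ on $X$ with
$d^c_J\widetilde\rho|_Y=q\alpha$.
\end{lemma}

\begin{proof}
Choose a constant $0<\kappa<\min q$, and extend $q-\kappa$ to a positive smooth
function $Q$ on $X$. For $N>0$ consider the defining functions $\rho_1=Q\rho$
and $\rho_2=(e^{N\rho_1}-1)/N$. At points of $Y$,
\[
 dd^c_J\rho_2=dd^c_J\rho_1+N\,d\rho_1\wedge d^c_J\rho_1 .
\]
The second term is semipositive with kernel $TY\cap JTY$. On that kernel the
first term equals $Q\,dd^c_J\rho$ and is positive. By compactness, for large
$N$ there is $\ell>0$ such that $\rho_2$ is strictly plurisubharmonic on
$\{\rho_2\geq-\ell\}$.

Take a smooth convex nondecreasing function $\chi$ which is constant on
$(-\infty,-\ell]$ and has $\chi(0)=0$ and $\chi'(0)=1$. Then $\chi\circ\rho_2$
is nonpositive and plurisubharmonic on all of $X$. Hence
\[
 \widetilde\rho=\kappa\rho+\chi\circ\rho_2
\]
is strictly plurisubharmonic, negative in the interior, and zero on $Y$. At
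points of $Y$ we have $d\widetilde\rho=(\kappa+Q)\,d\rho=q\,d\rho$.
\end{proof}

\section{Symplectic and Weinstein inequivalence}\label{sec:inequivalence}

\begin{lemma}[Preservation of the fiber class]\label{lem:preserve}
For every diffeomorphism $F:X\to X$, the restriction $h=F|_Y$ satisfies
$h_*[t]=[t]$.
\end{lemma}

\begin{proof}
Choose a base point in $Y$ and a path in $Y$ from it to its image. Then $h$ and
$F$ induce automorphisms of $\pi_1(Y)$ and $G$ which are compatible with
$\pi_1(Y)\to G$. Since $t$ generates the infinite cyclic center of $\pi_1(Y)$,
we have $h_*t=t^{\pm1}$. The minus sign would give $F_*c=c^{-1}\neq c$,
contrary to Lemma~\ref{lem:aut}.
\end{proof}

The next lemma holds for any closed connected oriented three-manifold $Y$.

\begin{lemma}[Fixed torsion classes]\label{lem:wu}
Let $h$ be an orientation-preserving diffeomorphism of $Y$ which fixes a
torsion class $m\in H_1(Y;\Z)$. If $\s$ is a $\SpinC$ structure on $Y$ with
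$c_1(\s)$ torsion, then $h^*\s-\s$ is torsion and
$\langle h^*\s-\s,m\rangle=0$.
\end{lemma}

\begin{proof}
Choose an oriented trivialization of $TY$, and let $\sigma$ be its spin
structure. In this trivialization $dh$ is a map $Y\to GL_3^+(\R)$. The class
$\nu=h^*\sigma-\sigma\in H^1(Y;\Z/2)$ is the induced homomorphism to
$\pi_1(GL_3^+(\R))=\Z/2$. We first show that $\nu(m)=0$.

Form the mapping torus
\[
 M=Y\times[0,1]\big/(p,1)\sim(h(p),0),
\]
a closed oriented four-manifold, and represent $m$ by a loop $L$. Since $L$ and
$h(L)$ are homologous, some compact connected oriented surface maps to
$Y\times[0,1]$ with boundary $L\times\{1\}-h(L)\times\{0\}$. Gluing its two
boundary circles gives a closed surface mapping to $M$, with class
$A\in H_2(M;\Z)$. The bundle $TM$ is trivialized over the unglued surface, and
its clutching function along $L$ is $dh\oplus1$. Therefore
\[
 w_2(M)(A)=\nu(m).
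\]
In the Wang sequence $H_2(Y)\to H_2(M)\to H_1(Y)$, the class $A$ maps to the
torsion class $\pm m$. A nonzero multiple of $A$ is thus carried by a fiber
$Y\subset M$. As this fiber can be pushed off itself, $A\cdot A=0$. Wu's
formula $w_2(M)(A)\equiv A\cdot A\pmod2$ now gives $\nu(m)=0$.

Write $\s=\s_\sigma+e$. The class $e$ is torsion, because $2e=c_1(\s)$. Hence
$h^*\s-\s=\beta\nu+h^*e-e$ is torsion, and by \eqref{eq:pairing}
\[
 \langle h^*\s-\s,m\rangle
 =\tfrac12\nu(m)+\langle e,h_*m-m\rangle=0.\qedhere
\]
\end{proof}

\begin{theorem}[Almost complex inequivalence]\label{thm:almost}
There is no diffeomorphism $F:X\to X$ such that $F^*J_-$ is homotopic to $J_+$
through almost complex structures.
\end{theorem}

\begin{proof}
Such an $F$ preserves the common orientation of $J_\pm$ and satisfies
$F^*\s_{J_-}=\s_{J_+}$. Put $h=F|_Y$ and $\s=\s_{J_-}|_Y$. By
Proposition~\ref{prop:canonical}, $c_1(\s)$ is torsion and
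\[
 h^*\s-\s=-k_X|_Y .
\]
By Lemmas~\ref{lem:preserve} and~\ref{lem:wu}, the left side pairs to $0$ with
$[t]$. By \eqref{eq:half}, the right side pairs to $\tfrac12$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ and $J_\pm$ from Section~\ref{sec:stein}, and $\tau$ and $q$ from
Proposition~\ref{prop:tau}. Let $\rho_-=\rho$, and let $\rho_+$ be the function
supplied by Lemma~\ref{lem:rescale} for this $q$. Then
\[
 \tau^*(\lambda_-|_Y)=\tau^*(-\alpha)=q\alpha=\lambda_+|_Y,
\]
which is~(i). Parts~(ii) and~(iii) are contained in
Proposition~\ref{prop:canonical} and Corollary~\ref{cor:fiber}.

If (iv) or (v) failed, there would be a diffeomorphism $F$ and a path of
symplectic forms from one compatible with $J_+$ to one compatible with
$F^*J_-$. (For (iv) the path is constant.) The space of almost complex
structures compatible with a symplectic form is contractible, so $J_+$ and
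$F^*J_-$ would be homotopic. This contradicts Theorem~\ref{thm:almost}.
\end{proof}

\section{Further remarks}\label{sec:further}

Nothing in this section is used in the proof above.

\begin{remark}[The obstruction lies on the boundary]
The proof of Theorem~\ref{thm:almost} uses only the restrictions
$\s_{J_\pm}|_Y$, which are determined by the cooriented plane fields
$\xi_\pm=\ker(\pm\alpha)$. Thus no orientation-preserving diffeomorphism of $X$
pulls $\xi_-$ back to a plane field homotopic to $\xi_+$. In particular, as in
\cite{Iida}, no contactomorphism $(Y,\xi_+)\to(Y,\xi_-)$ extends over $X$, and
part~(v) holds for any two Weinstein structures inducing $\xi_+$ and $\xi_-$.
\end{remark}

\begin{remark}[Iida's pair]
Lemma~\ref{lem:wu} also removes Floer theory and the extension over the divisor
from the original example. In this remark only, let $S$ be a fake projective
plane, $D\in|2K|$ a smooth curve, and $X$ the complement of an open tubular
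neighborhood of $D$. The boundary is a prequantization bundle over $D$ with
Euler number $-36$, and $\chi(D)=-54$. Since the contact planes are the
pullback of $TD$, we get $\langle k_X|_Y,[t]\rangle=\pm54/36=\tfrac12$ in
$\Q/\Z$. So only Lemma~\ref{lem:preserve} needs a new proof.

Suppose that a diffeomorphism of $X$ inverts $t\in\pi_1(Y)$. Dividing by the
normal closure of $t$ gives compatible automorphisms of $\pi_1(D)$ and
$\pi_1(S)$. The first negates the nonzero Euler class, and hence the
fundamental class of $D$. Since $D$ and $S$ are aspherical, the second negates
$[D]\neq0$ in $H_2(S;\Q)$. By Mostow rigidity \cite{Mostow}, it is induced by a
holomorphic or antiholomorphic diffeomorphism of the ball quotient $S$. A
holomorphic one fixes $[D]$, which is dual to $2K$. A fake projective plane has
no antiholomorphic one \cite[Theorem~5.1]{KK}. Hence
Theorem~\ref{thm:almost}, and with it parts~(iv) and~(v), holds for Iida's pair
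too. In our example, Lemma~\ref{lem:aut} takes the place of these two rigidity
theorems.
\end{remark}

\end{document}
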